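\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}%
\par\medskip\noindent{\it Claim~\theclaim.~}}{\par\smallskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}%
{$\,\triangleleft$\par\medskip}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\prob}[1]{\mathsf{P}[#1]}
\newcommand{\cprob}[2]{\mathsf{P}[#1\mid #2]}

\title{Telling the Vertices of a Random Graph Apart\\ by Closed Walks: A Short Proof}
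\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fuhlbr\"uck, K\"obler, Verbitsky, and Zhukovskii proved that, with probability
$1-O(n^{-1/2})$, no two vertices of a random $n$-vertex graph have the same numbers
of closed walks of lengths 2, 3, and 4. Their proof relies on the solution of the
quadratic Littlewood--Offord problem by Kwan and Sauermann. We give a one-page proof
with the same error bound. It uses only Sperner's theorem and the fact that adding an
edge to a graph destroys no walk. We also give short proofs of the three other theorems
of their paper. One of these yields a stronger result: the walk counts of vertices in two
$n$-vertex graphs can agree for all lengths below $2n-14$ and still differ later,
where the earlier bound was $2n-16\sqrt n$.
\end{abstract}

\section{Introduction}\label{s:intro}

For a vertex $v$ of a graph $G$, let $w_G^k(v)$ be the number of walks of length $k$
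that start at $v$, and let $r_G^k(v)$ be the number of those that also end at $v$.
We collect these numbers in the formal power series
$$
W_G(v)=\sum_{k\ge0}w_G^k(v)\,z^k\quad\text{and}\quad R_G(v)=\sum_{k\ge0}r_G^k(v)\,z^k.
$$
Fuhlbr\"uck, K\"obler, Verbitsky, and Zhukovskii \cite{FKVZ} asked what these two
invariants reveal about $G$ and about the position of $v$ in it. They named the two
extreme cases as follows.

\begin{definition}
Let $v$ be a vertex of a connected $n$-vertex graph $G$, and let $u$ range over the
vertices of all connected $n$-vertex graphs $H$. The vertex $v$ is \emph{decisive} if
each of the equalities $W_G(v)=W_H(u)$ and $R_G(v)=R_H(u)$ forces an isomorphism from
$G$ to $H$ taking $v$ to $u$. It is \emph{ambivalent} if both equalities hold for some
$u$ in some $H\not\cong G$.
\end{definition}

Two lines of earlier work are relevant to our main result.

\smallskip

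\textit{Canonical labeling.}
A vertex invariant that takes $n$ different values on an $n$-vertex graph labels this
graph canonically. Babai, Erd\H{o}s, and Selkow \cite{BES} obtained such a labeling for
almost all graphs from degrees and adjacencies to the vertices of high degree. Verbitsky
and Zhukovskii \cite{VZ} showed that the triple $(w^1_G(v),w^2_G(v),w^3_G(v))$ also
suffices, and closed walks were treated in~\cite{FKVZ}.

\smallskip

\textit{Anti-concentration.}
To separate two vertices of a random graph, one shows that the difference of their labels
is unlikely to vanish. For linear functions of independent bits, Erd\H{o}s \cite{Erdos}
derived the optimal bound from Sperner's theorem on antichains \cite{Sperner}. The
quadratic case is much harder and was settled by Kwan and Sauermann \cite{KS}. For
monotone functions, however, the antichain argument works in any degree. Fox, Kwan, and
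Sauermann \cite{FKS} developed this idea and applied it to subgraph counts.

\smallskip

Our results fall into three groups.

\smallskip

\textit{\textbf{Closed walks in a random graph.}}
Our main purpose is to simplify the proof of the following result
\cite[Theorem~4.1]{FKVZ}.
\begin{itemize}
\item With probability $1-O(n^{-1/2})$, the triples $(r_G^2(v),r_G^3(v),r_G^4(v))$ of
the vertices of a random $n$-vertex graph $G$ are pairwise distinct.
\end{itemize}
The proof in \cite{FKVZ} exposes the edges in rounds, one for each length. In the last
round, it expands $r^4_G(u)-r^4_G(v)$ as a quadratic polynomial with coefficients of both
signs and invokes the Kwan--Sauermann theorem. In Section~\ref{s:random} we keep the
rounds, but use only edges that lie on no short closed walk from $v$. Such edges raise the
count at $u$ and leave the count at $v$ unchanged, so Sperner's theorem handles all three
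rounds. Neither the quadratic Littlewood--Offord theorem nor a formula for $r^3_G$ or
$r^4_G$ is needed.

\smallskip

\textit{\textbf{The length of walks.}}
By \cite[Theorem~5.1]{FKVZ}, the lengths below $2n$ suffice for comparing vertices of two
$n$-vertex graphs. This was shown there to be tight up to a constant for $R$, and up to
$16\sqrt n$ for $W$. The latter bound comes from an analysis of the graphs of Krebs and
Verbitsky \cite{KV}. In Section~\ref{s:length} we replace these graphs with a ladder, which
is easier to analyze and gives more.
\begin{itemize}
\item The bound $2n$ is tight up to an additive constant also for $W$.
\end{itemize}

\textit{\textbf{Decisive and ambivalent vertices.}}
For completeness, Sections \ref{s:decisive} and \ref{s:trees} prove the two remaining
theorems of \cite{FKVZ}, namely Theorems 3.1 and 2.1 of that paper. Here we follow the
original ideas and only shorten the arguments.

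\smallskip

The four sections below are independent of each other, and none of them assumes a result
of \cite{FKVZ}. Throughout, $\ee_v$ is the standard basis vector of a vertex $v$, and $\jj$
is the all-ones vector. If $A$ is the adjacency matrix of $G$, then
$w_G^k(v)=\ee_v^\top A^k\jj$ and $r_G^k(v)=\ee_v^\top A^k\ee_v$.

\section{Closed walks in a random graph}\label{s:random}

In the random graph $G(n,1/2)$, each pair of the $n$ vertices is an edge with probability
$1/2$, independently of the other pairs.

\begin{theorem}\label{thm:random}
Let $G=G(n,1/2)$. With probability $1-O(n^{-1/2})$, for all distinct vertices $u$ and $v$
there is $k\in\{2,3,4\}$ such that $r_G^k(u)\ne r_G^k(v)$.
\end{theorem}

Our only tool is Sperner's theorem \cite{Sperner}, used in the manner of Erd\H{o}s
\cite{Erdos}. We include the proof, which is due to Lubell \cite{Lubell}. A real function
$f$ on the subsets of a set $S$ is \emph{strictly increasing} if $f(X)<f(X\cup\{s\})$
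whenever $s\in S\setminus X$.

\begin{lemma}\label{lem:sperner}
If $f$ is strictly increasing and $X$ is a uniformly random subset of a set $S$ with
$m\ge1$ elements, then $\prob{f(X)=0}\le m^{-1/2}$.
\end{lemma}

\begin{proof}
Order $S$ uniformly at random. A fixed set $Y\subseteq S$ is an initial segment with
probability $1/\binom m{|Y|}\ge1/\binom m{\lfloor m/2\rfloor}$, and $f$ vanishes on at most
one initial segment. Hence $f$ has at most $\binom m{\lfloor m/2\rfloor}\le2^m/\sqrt m$ zeros.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random}}

Fix distinct vertices $u$ and $v$, and set $\Delta_k=r_G^k(u)-r_G^k(v)$. By the union bound,
it is enough to show that
\begin{equation}\label{eq:goal}
\prob{\Delta_2=\Delta_3=\Delta_4=0}=O(n^{-5/2}).
\end{equation}
Among the other $n-2$ vertices, let $U$ consist of those adjacent to $u$ but not to $v$,
and let $Z$ consist of those adjacent to neither. Let $S_3$ be the set of pairs inside $U$,
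and let $S_4$ be the set of pairs with one vertex in $U$ and one in~$Z$.

\begin{claim}\label{cl:monotone}
Adding a missing edge from $S_3$ increases $\Delta_3$. Adding a missing edge from $S_4$
increases $\Delta_4$ and does not change~$\Delta_3$.
\end{claim}

\begin{subproof}
Every edge of a closed walk of length at most 4 from $v$ contains a neighbor of $v$.
There is no such neighbor in $U\cup Z$, so $r_G^3(v)$ and $r_G^4(v)$ do not change.
At $u$, all old walks survive. A new edge $xy$ inside $U$ creates the closed walk $uxyu$.
A new edge $xy$ with $x\in U$ and $y\in Z$ creates the closed walk $uxyxu$, and it lies in
no triangle with $u$ because $y$ is not adjacent to~$u$.
\end{subproof}

Expose the neighborhoods $N(u)$ and $N(v)$. They determine $U$, $Z$, and
$\Delta_2=\deg u-\deg v$. Next expose all remaining pairs outside $S_3\cup S_4$, then the
pairs in $S_3$, and finally those in $S_4$. By Claim~\ref{cl:monotone}, the value of
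$\Delta_3$ is known before the last step and is a strictly increasing function of the edges
found in $S_3$. In the last step, $\Delta_4$ is a strictly increasing function of the edges
found in $S_4$. If $|U|,|Z|\ge n/8$ and $n\ge16$, two applications of
Lemma~\ref{lem:sperner} therefore give
$$
\cprob{\Delta_3=\Delta_4=0}{N(u),N(v)}\le|S_3|^{-1/2}\,|S_4|^{-1/2}=O(n^{-2}).
$$
The lemma also gives $\prob{\Delta_2=0}\le(n-2)^{-1/2}$, since $\Delta_2$ is strictly
increasing in the $n-2$ pairs $ux$ with $x\ne v$. Finally, $|U|$ and $|Z|$ are binomial with
parameters $n-2$ and $1/4$. By Markov's inequality applied to $2^{-|U|}$ and $2^{-|Z|}$, each
of them is below $n/8$ with probability at most $2^{n/8}(7/8)^{n-2}=e^{-\Omega(n)}$. Altogether,
$$
\prob{\Delta_2=\Delta_3=\Delta_4=0}\le(n-2)^{-1/2}\cdot O(n^{-2})+e^{-\Omega(n)},
$$
which is \eqref{eq:goal}. \qed

\section{How long must the walks be?}\label{s:length}

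\begin{theorem}\label{thm:length}
\hfill
\begin{enumerate}[\bf 1.]
\item Let $v$ and $u$ be vertices of graphs $G$ and $H$ with $n$ and $m$ vertices.
If $w_G^k(v)=w_H^k(u)$ for all $k<n+m$, then $W_G(v)=W_H(u)$. The same holds for closed walks.
\item For every $n\ge3$, there are vertices $v$ and $u$ in connected $n$-vertex graphs $G$ and
$H$ such that $r_G^k(v)=r_H^k(u)$ for all $k\le2n-5$, but $R_G(v)\ne R_H(u)$.
\item For every $n\ge15$, there are vertices $v$ and $u$ in connected $n$-vertex graphs $G$ and
$H$ such that $w_G^k(v)=w_H^k(u)$ for all $k<2n-14$, but $W_G(v)\ne W_H(u)$.
\end{enumerate}
\end{theorem}

Part 3 implies the bound $2n-16\sqrt n$ of \cite{FKVZ}. For $n<15$ that bound is negative,
so any two vertices of different degrees satisfy it.

\subsection{Proof of Theorem \ref{thm:length}: Parts 1 and 2}

Let $D$ be the adjacency matrix of the disjoint union of $G$ and $H$. The differences of the
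walk counts are $(\ee_v-\ee_u)^\top D^ky$, where $y=\jj$ for all walks and $y=\ee_v+\ee_u$ for
closed walks. By the Cayley--Hamilton theorem, every power of $D$ is a linear combination of
$D^0,\ldots,D^{n+m-1}$. This proves Part~1.

For Part 2 we use the example from \cite{FKVZ}. Let $G$ be a path with end vertex $v$. Let $H$
be a path on $n-2$ vertices starting at $u$, with two leaves attached to its last vertex. The
balls of radius $n-3$ around $v$ and $u$ are isomorphic as rooted graphs. A closed walk that
leaves the ball has length at least $2n-4$. There is one such walk of length $2n-4$ in $G$, and
there are two in~$H$. \qed

\subsection{Proof of Theorem \ref{thm:length}: Part 3}

As in \cite{KV,FKVZ}, regularity will hide the far end of a long graph from the root. Our graph
is a chain of vertex pairs with an asymmetric end. Kiefer and McKay \cite{KM} used chains of
this kind to make color refinement slow.

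Write $n=2\ell+11$ or $n=2\ell+12$, where $\ell\ge2$. The graph $G$, shown in
Figure~\ref{fig:ladder}, consists of
\begin{itemize}
\item two paths $x_1\ldots x_\ell$ and $x'_1\ldots x'_\ell$, with rungs $x_ix'_i$ for $1<i<\ell$;
\item two triangles $abx_1$ and $a'b'x'_1$, and a vertex $v$ adjacent to $a,b,a',b'$;
\item a triangle $x_\ell y_1y_2$, and two vertices $y'_1,y'_2$ adjacent to $x'_\ell$;
\item two vertices $p_1,p_2$, where $p_i$ is adjacent to $y_i$, $y'_1$, and $y'_2$;
\item a leaf attached to $v$, if $n$ is even.
\end{itemize}
The graph $H$ is obtained by replacing the edges $ab,a'b'$ with $ab',a'b$, and we take $u=v$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,vx/.style={circle,draw,inner sep=2pt}]
\node[vx,fill,label=left:$v$] (v) at (0,0) {};
\node[vx,label=above:$a$] (a) at (1,1.4) {};
\node[vx,label=below:$b$] (b) at (1,.7) {};
\node[vx,label=above:$b'$] (bb) at (1,-.7) {};
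\node[vx,label=below:$a'$] (aa) at (1,-1.4) {};
\foreach \i in {1,...,4}{
  \node[vx,label=above:$x_\i$] (x\i) at (1+\i,1.05) {};
  \node[vx,label=below:$x'_\i$] (xx\i) at (1+\i,-1.05) {};
}
\node[vx,label=above:$y_1$] (y1) at (6,1.4) {};
\node[vx,label=below:$y_2$] (y2) at (6,.7) {};
\node[vx,label=above:$y'_2$] (yy2) at (6,-.7) {};
\node[vx,label=below:$y'_1$] (yy1) at (6,-1.4) {};
\node[vx,label=right:$p_1$] (p1) at (7.5,.7) {};
\node[vx,label=right:$p_2$] (p2) at (7.5,-.7) {};
\draw (v)--(a)--(x1)--(b)--(v) (v)--(aa)--(xx1)--(bb)--(v);
\draw[ultra thick] (a)--(b) (aa)--(bb);
\draw (x1)--(x2)--(x3)--(x4) (xx1)--(xx2)--(xx3)--(xx4) (x2)--(xx2) (x3)--(xx3);
\draw (x4)--(y1)--(y2)--(x4) (yy1)--(xx4)--(yy2);
\draw (y1)--(p1) (y2)--(p2) (yy1)--(p1)--(yy2) (yy1)--(p2)--(yy2);
\end{tikzpicture}
\caption{The graph $G$ for $n=19$. Switching the two bold edges gives $H$.}
\label{fig:ladder}
\end{figure}

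Let $A$ and $B$ be the adjacency matrices of $G$ and $H$. Set $t=2\ell+4$ and $f_k=A^k\ee_v$,
so that $f_k(x)$ counts the walks of length $k$ from $v$ to $x$ in~$G$.

\begin{claim}\label{cl:mirror}
For $c\in\{a,b\}$, we have $f_k(c)=f_k(c')$ if $k<t$, and $f_t(c)>f_t(c')$.
\end{claim}

\begin{subproof}
After deleting $p_1$, $p_2$, and the edge $y_1y_2$, the exchange of primed and unprimed
vertices is an automorphism fixing $v$. The walks that avoid the deleted part thus contribute
equally to $f_k(c)$ and $f_k(c')$. Consider the other walks from $v$ to $c$ or $c'$. One that
visits $p_1$ or $p_2$ has length at least $(\ell+3)+(\ell+2)>t$. One that uses $y_1y_2$ has
length at least $(\ell+2)+1+(\ell+1)=t$, and equality requires it to return straight along
$x_\ell\ldots x_1$. Such a walk exists for the end vertex $c$, but not for~$c'$.
\end{subproof}

The switch gives
$$
A-B=(\ee_a-\ee_{a'})(\ee_b-\ee_{b'})^\top+(\ee_b-\ee_{b'})(\ee_a-\ee_{a'})^\top.
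$$
By Claim~\ref{cl:mirror}, $Af_k=Bf_k$ for $k<t$, and hence $B^k\ee_v=f_k$ for $k\le t$. For
$i,j\le t$, it follows that $r_G^{i+j}(v)=f_i^\top f_j=r_H^{i+j}(v)$. On the other hand,
$$
r_G^{2t+1}(v)-r_H^{2t+1}(v)=f_t^\top(A-B)f_t=2\,(f_t(a)-f_t(a'))\,(f_t(b)-f_t(b'))>0.
$$
So the closed walk counts first differ at length $2t+1$.

All vertices other than $v$ and the leaf have degree 3. Counting the ways to extend a walk
from $v$ by one step, we obtain in both graphs
$$
w^{k+1}(v)=\begin{cases}
3w^k(v)+r^k(v)&\text{if $n$ is odd},\\
3w^k(v)+2r^k(v)-2r^{k-1}(v)&\text{if $n$ is even},
\end{cases}
$$
where $r^{-1}(v)=0$. Therefore the walk counts first differ at length $2t+2$. This is $2n-12$
for odd $n$ and $2n-14$ for even~$n$. \qed

\section{Decisiveness from irreducibility}\label{s:decisive}

Let $P_G$ be the characteristic polynomial of the adjacency matrix $A$ of $G$. The graph $G$
is \emph{determined by spectrum} if every graph $H$ with $P_H=P_G$ is isomorphic to it.

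\begin{theorem}\label{thm:decisive}
Suppose that $P_G$ is irreducible over $\bQ$ and that $G$ is determined by spectrum. Then all
vertices of $G$ are decisive.
\end{theorem}

\begin{proof}
Irreducibility implies that $G$ is connected. It also implies that $p(A)$ is invertible for
every $p\in\bQ[z]$ not divisible by $P_G$, because $p$ is coprime to $P_G$ and $P_G(A)=0$.
Hence $y,Ay,\ldots,A^{n-1}y$ is a basis of $\bQ^n$ for every nonzero $y\in\bQ^n$. For such $y$
and any $x\in\bQ^n$,
\begin{equation}\label{eq:cyclic}
x^\top A^ky=0\text{ for all }k\ge0\quad\Longrightarrow\quad x=0.
\end{equation}

Let $H$ have $n$ vertices, and suppose that $W_G(v)=W_H(u)$ or $R_G(v)=R_H(u)$. Put $y=\jj$ in
the first case and $y=\ee_v$ in the second. The numbers $\ee_v^\top A^ky$ are then walk counts
in $H$, so by the Cayley--Hamilton theorem they satisfy the recurrence given by $P_H$. In other
words, $(P_H(A)\ee_v)^\top A^ky=0$ for all $k$. By \eqref{eq:cyclic}, $P_H(A)$ is singular.
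Thus $P_G$ divides $P_H$, the two polynomials are equal, and we may identify $H$ with $G$. Now
$(\ee_v-\ee_u)^\top A^ky'=0$ for all $k$, where $y'=\jj$ in the first case and
$y'=\ee_v+\ee_u$ in the second. By \eqref{eq:cyclic} again, $u=v$.
\end{proof}

\section{Ambivalence in a random tree}\label{s:trees}

Call two vertices, in the same graph or in different graphs, \emph{equivalent} if they have the
same series $W$ and the same series~$R$.

\begin{theorem}\label{thm:trees}
With probability $1-o(1)$, a uniformly random labeled tree $T$ on $n$ vertices has
\begin{enumerate}[\bf 1.]
\item an ambivalent vertex, and
\item two equivalent vertices such that no automorphism of $T$ maps one to the other.
\end{enumerate}
\end{theorem}

As in \cite{FKVZ}, we apply Schwenk's method \cite{Schwenk} to a tree found by Harary and Palmer
\cite{HP}. This tree $L$ is the path $c_1\ldots c_8$ with a leaf attached to each of $c_1$,
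$c_4$, and $c_7$. Let $x=c_3$ and $y=c_6$.

\begin{lemma}\label{lem:HP}
The vertices $x$ and $y$ are equivalent in $L$.
\end{lemma}

\begin{proof}
Join a new vertex $o$ to $c_1$ and $c_8$. The resulting graph has a rotation
$o\mapsto x\mapsto y\mapsto o$. Let $M_{st}$ be the generating function of its walks from $s$ to
$t$, and let $M_s=\sum_tM_{st}$. Cutting at the first visit to $o$ shows that the walks from $s$
to $t$ that visit $o$ contribute $M_{so}M_{ot}/M_{oo}$. Hence
$$
R_L(s)=M_{ss}-M_{so}^2/M_{oo}\quad\text{and}\quad W_L(s)=M_s-M_{so}M_o/M_{oo}.
$$
The rotation gives $M_{xx}=M_{yy}$, $M_x=M_y$, and $M_{yo}=M_{ox}=M_{xo}$.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $F$ be obtained from disjoint graphs $J$ and $K$ by joining a vertex $s$ of $J$ to a vertex
$a$ of $K$. Then the series $W_F$ and $R_F$ at $s$ and at $a$ depend only on $W_J(s)$, $R_J(s)$,
$W_K(a)$, and $R_K(a)$.
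\end{lemma}

\begin{proof}
Cutting a walk from $s$ at each traversal of the edge $sa$ gives
$$
R_F(s)=\frac{R_J(s)}{1-z^2R_J(s)R_K(a)}\quad\text{and}\quad
W_F(s)=\frac{W_J(s)+zR_J(s)W_K(a)}{1-z^2R_J(s)R_K(a)}.
$$
The formulas for $a$ are symmetric.
\end{proof}

A \emph{branch} of a tree is a component left by deleting an edge, rooted at its endpoint of
that edge. The next lemma is a form of Schwenk's limb theorem.

\begin{lemma}\label{lem:branch}
Every fixed rooted tree is a branch of $T$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Suppose that the rooted tree has $m$ vertices and $c$ labelings on a given $m$-element set. Let
$X$ count the branches of $T$ isomorphic to it. For $n>2m$, two such branches are disjoint and
are not joined by an edge. By Cayley's formula,
\begin{align*}
\mathsf E[X]&=\binom nm\,c\,\frac{(n-m)^{n-m-1}}{n^{n-2}}\sim\frac{c\,e^{-m}}{m!}\,n,\\
\mathsf E[X(X-1)]&=\binom nm\binom{n-m}m\,c^2\,\frac{(n-2m)^{n-2m}}{n^{n-2}}\sim\mathsf E[X]^2.
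\end{align*}
Chebyshev's inequality now gives $\prob{X=0}=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trees}}

By Lemma~\ref{lem:branch}, we may assume that $T$ has a 23-vertex branch whose root $a$ is joined
to the vertex $x$ of one copy $L_1$ of $L$ and to the vertex $y$ of another copy~$L_2$.

For Part 1, obtain $T'$ from $T$ by joining $a$ to the vertex $y$ of $L_1$ instead of its vertex
$x$. By Lemmas \ref{lem:HP} and \ref{lem:bridge}, $x$ in $T$ is equivalent to this $y$ in $T'$.
The distances within $L$ sum to 28 from $x$ and to 29 from $y$. The sum of all pairwise distances
is therefore larger in $T'$ than in $T$, and $T'\not\cong T$.

For Part 2, the same two lemmas show that $a$ in $T\setminus L_1$ is equivalent to $a$ in
$T\setminus L_2$. Applying Lemma~\ref{lem:bridge} to the edges $xa$ and $ya$, we see that the
vertex $x$ of $L_1$ and the vertex $y$ of $L_2$ are equivalent in $T$. Deleting either of them
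leaves exactly one component with 3 vertices. This component is attached to $x$ by $c_2$, which
has degree 2, and to $y$ by $c_7$, which has degree 3. Hence no automorphism maps $x$ to~$y$. \qed

\end{document}
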